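\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
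\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cU{\mathcal U}
\def\cEnd{\mathcal{E}nd}
\def\kS{\mathfrak S}

\begin{document}

\title[An elementary computation of a Brauer group]
{An elementary computation of the Brauer group of a Stein algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist and Hotchkiss have shown that, if $S$ is a finite-dimensional Stein space, the Brauer group of the ring $\cO(S)$ coincides with the topological Brauer group of $S$ and with $H^3(S,\Z)_{\tors}$. We deduce this theorem directly from Cartan's Theorem B by gluing twisted vector bundles. The proof uses neither Grauert's Oka principle, nor the homotopy type of Stein spaces, nor Serre's theorem on topological Brauer groups, which it reproves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stein algebras and their Brauer groups}

A \textit{Stein space} is a complex space~$S$ on which Cartan's Theorem B holds: coherent sheaves on $S$ have no higher cohomology. Its ring $\cO(S)$ of holomorphic functions is called a \textit{Stein algebra}.

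Three Brauer groups are attached to $S$. They are denoted by $\Br(\cO(S))$, $\Br_{\an}(S)$ and $\Br_{\topo}(S)$, according to whether one works with Azumaya algebras over the ring~$\cO(S)$, with holomorphic bundles of matrix algebras, or with continuous ones (see \S\ref{parBrauer}). The purpose of this article is to simplify the proof of the following theorem of Benoist and Hotchkiss \cite[Theorems 1.1 and 1.3]{BH}. The space $S$ may be singular, nonreduced, disconnected, or of unbounded embedding dimension.

\begin{thm}[Theorem \ref{thmain+}]
\label{thmain}
If $S$ is a Stein space of finite dimension, each of the natural maps
\[
\Br(\cO(S))\to\Br_{\an}(S)\to\Br_{\topo}(S)\to H^3(S,\Z)_{\tors}
\]
is bijective.
\end{thm}

The first map is handled in \cite{BH} by Forster's correspondence \cite{Forster} between vector bundles and projective modules. We do the same, and include the short proof in~\S\ref{parproj}. The real difficulty is to represent every torsion class in $H^3(S,\Z)$ by a holomorphic Azumaya algebra. For this, the proof in \cite[\S3]{BH} combines four results.
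\begin{enumerate}[label=(\alph*)]
\item Hamm's theorem \cite{Hamm} replaces $S$ with a finite-dimensional CW complex.
\item A model of $K(\Z/n,2)$ with finite skeleta reduces the problem to a finite complex.
\item Serre's theorem \cite[Corollaire 1.7]{Groth}, which rests on the homotopy theory of the classifying spaces of the groups $\PGL_r(\C)$, yields a topological Azumaya algebra.
\item Grauert's Oka principle \cite{Grauert} makes this algebra holomorphic.
\end{enumerate}
Benoist has since computed the \'etale cohomology of $\cO(S)$ with finite coefficients in all degrees \cite{Benoist}. His argument uses further Oka theory, and relies on \cite{BH} in degree~$2$.

We use none of (a)--(d). Our analytic tools are Theorem B, linear differential equations in one variable, and the basic properties of Stein spaces listed in \S\ref{parStein}.

\subsection{Twisted vector bundles}

We construct the holomorphic Azumaya algebra directly, as the endomorphism algebra of a twisted vector bundle.

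\begin{thm}[Theorem \ref{thtwisted+}]
\label{thtwisted}
Let $c$ be a \v{C}ech $2$-cocycle with values in $\mu_n$ on a finite-dimensional Stein space. There is a $c$-twisted holomorphic vector bundle $\cE$ of constant positive rank such that $\cE^{\otimes n}$ is trivial.
\end{thm}

Such bundles exist locally, and the condition on $\cE^{\otimes n}$ is what allows one to glue them. Two of them become isomorphic on an overlap once each is replaced with a direct sum of copies of itself, and the isomorphism can be adjusted so that the condition is preserved. This idea comes from the $K$-theoretic proof of Gabber's theorem on Brauer groups of affine schemes \cite{Gabber}, as simplified by Hoobler \cite{Hoobler} and Lieblich \cite[\S3.1.4]{Lieblich}. In Section \ref{secglue}, we carry it out for a Stein space covered by two Stein open subsets. An explicit matrix identity and a linear differential equation replace the use of $K_1$.

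\subsection{From local to global}

Each gluing increases the rank, so only finitely many rounds of gluing are allowed, although $S$ is not compact. (For a similar obstacle to Mayer--Vietoris arguments in Stein geometry, see \cite[\S1.4]{Benoist}.) The next theorem resolves this problem. Given an open cover $\cU$, call an open set \textit{$\cU$-small} if it is a disjoint union of open sets, each contained in a member of $\cU$.

\begin{thm}[Theorem \ref{thlocal+}]
\label{thlocal}
Let $\cU$ be an open cover of a finite-dimensional Stein space~$S$. Consider a property of Stein open subsets of $S$ that holds for the $\cU$-small ones, and that passes from $U$ and $V$ to $U\cup V$ whenever $U\cup V$ is Stein. Then $S$ has this property.
\end{thm}

We prove it by cutting $S$ along real hyperplanes, as in the classical work of Cousin, Oka and Cartan. We cut along infinitely many parallel hyperplanes at once, in the spirit of the induction principle for manifolds of \cite[Chap.\,V, \S9]{Bredon}. A first series of cuts makes all connected components relatively compact, and a second one makes them small.

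\subsection{CW complexes}

The gluing argument applies equally well to continuous bundles. It thereby gives Serre's theorem, in the extended form \cite[Theorem 1.2]{BH}.

\begin{thm}[Theorem \ref{thCW+}]
\label{thCW}
If $T$ is a CW complex of finite dimension, the map $\Br_{\topo}(T)\to H^3(T,\Z)_{\tors}$ is bijective.
\end{thm}

\section{Preliminaries}

\subsection{Stein spaces}
\label{parStein}

Complex spaces are Hausdorff and second-countable. A \textit{vector bundle} is a locally free sheaf of constant finite rank. Cohomology is sheaf cohomology. As complex spaces and CW complexes are paracompact and locally contractible, it agrees on them with \v{C}ech cohomology and, for constant coefficients, with singular cohomology.

We use the following textbook facts about a Stein space $S$ (see \cite{GRStein,GRCoherent}).
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} By Theorem B, short exact sequences of vector bundles on $S$ split, sections of a vector bundle can take prescribed values on a closed discrete subset, and $\cO(S)\to\cO(S^{\red})$ is onto.
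\item\label{S2} The spaces $S^{\red}$ and $S\times\C$ are Stein. So are the intersection of two Stein open subsets of $S$, and the preimage of an open subset of $\C$ by any $f\in\cO(S)$.
\item\label{S3} Compact analytic subsets of $S$ are finite. The space $S$ is the union of a sequence of $\cO(S)$-convex compact sets, each contained in the interior of the next. Here, $K$ is \textit{$\cO(S)$-convex} if for every $x\notin K$ there is $g\in\cO(S)$ with $|g|<1$ on $K$ and $|g(x)|>1$.
\item\label{S4} If $S$ is reduced, locally uniform limits of holomorphic functions on $S$ are holomorphic.
\end{enumerate}

\subsection{Brauer groups and twisted bundles}
\label{parBrauer}

Our reference for this paragraph is \cite[\S\S1, 2, 5]{Groth}. Let $X$ be a complex space. An \textit{Azumaya algebra} on $X$ is an $\cO_X$-algebra locally isomorphic to $M_r(\cO_X)$, for a fixed $r\geq1$. Tensor product turns these algebras, taken modulo those of the form $\cEnd(\cE)$, into a group $\Br_{\an}(X)$. The boundary map $H^1(X,\PGL_r(\cO_X))\to H^2(X,\cO_X^\times)$ assigns to an Azumaya algebra~$\cA$ a class $\delta(\cA)$. This class is killed by $r$, and it vanishes exactly when $\cA\simeq\cEnd(\cE)$ for some vector bundle $\cE$. With the exponential sequence, this gives morphisms
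\begin{equation}
\label{delta}
\Br_{\an}(X)\overset{\delta}{\hookrightarrow}H^2(X,\cO_X^\times)_{\tors}\to H^3(X,\Z)_{\tors}.
\end{equation}
The second one is bijective if $X$ is Stein, by Theorem B. Replacing $\cO_X$ with the sheaf~$\cC_X$ of continuous complex-valued functions, on any paracompact Hausdorff space $X$, one defines $\Br_{\topo}(X)$ and
\begin{equation}
\label{deltatop}
\Br_{\topo}(X)\overset{\delta}{\hookrightarrow}H^2(X,\cC_X^\times)_{\tors}\to H^3(X,\Z)_{\tors}.
\end{equation}
Here the second map is bijective because $\cC_X$ is fine. On a complex space, \eqref{delta} and~\eqref{deltatop} are compatible with the morphism $\cO_X\to\cC_X$.

Over a commutative ring $R$, an Azumaya algebra is an algebra $A$ that is finitely generated projective of constant positive rank, and for which $A\otimes A^{\op}\to\End(A)$ is bijective. Working modulo endomorphism algebras yields $\Br(R)$. (Allowing nonconstant ranks gives the same group, as $\Spec(R)$ is quasi-compact.) The map $\Br(\cO(X))\to\Br_{\an}(X)$ is induced by $A\mapsto A\otimes_{\cO(X)}\cO_X$.

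Let $\cU=(U_i)$ be an open cover of a complex space $S$, and let $c=(c_{ijk})$ be a $2$-cocycle on $\cU$ with values in the sheaf $\mu_n$ of $n$th roots of unity. As in \cite{Caldararu}, a \textit{$c$-twisted bundle} $\cE$ of rank $r\geq1$ on an open set $X\subset S$ consists of vector bundles $\cE_i$ of rank~$r$ on the $X\cap U_i$ and of isomorphisms $\theta_{ij}:\cE_j\to\cE_i$ on the overlaps, such that
\[
\theta_{ij}\theta_{jk}=c_{ijk}\theta_{ik}.
\]
Morphisms are families of morphisms commuting with the $\theta_{ij}$. Twisted bundles can be glued along open subsets, and tensored with ordinary vector bundles. If $\cE$ and $\cF$ are $c$-twisted, then $\cE\otimes\cF^\vee$ and $\cE^{\otimes n}$ are ordinary vector bundles, since the factors $c_{ijk}$ cancel. In particular, the $\cEnd(\cE_i)$ glue to an Azumaya algebra $\cEnd(\cE)$. By definition of the boundary map, $\delta(\cEnd(\cE))$ is the class of $c$ in $H^2(X,\cO_X^\times)$.

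We say that $\cE$ is \textit{good} if the vector bundle $\cE^{\otimes n}$ is trivial. If $\cE$ is good, so is $\cE^{\oplus m}$ for all $m\geq1$.

\begin{lem}
\label{lemsmall}
Every $\cU$-small open set $X$ carries a good $c$-twisted bundle of rank $1$.
\end{lem}

\begin{proof}
Treating the disjoint pieces of $X$ separately, we may assume that $X\subset U_l$. Let $\cE_i$ be the trivial line bundle and set $\theta_{ij}:=c_{lij}$. The cocycle relation reads $c_{lij}c_{ljk}=c_{ijk}c_{lik}$, and $\theta_{ij}^n=1$.
\end{proof}

\subsection{Vector bundles and projective modules}
\label{parproj}

The correspondence in this paragraph is due to Forster \cite{Forster}, and its application to Brauer groups is \cite[Proposition~3.2]{BH}.

\begin{lem}
\label{lemframes}
Let $\cM$ be a vector bundle of rank $r$ on a Stein space $X$ of dimension~$\leq d$. There are morphisms $s_0,\dots,s_d:\cO_X^{\oplus r}\to\cM$ such that, near each point of $X$, one of the $s_j$ is an isomorphism. In particular, $\cM$ is a direct summand of a trivial bundle.
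\end{lem}

\begin{proof}
Suppose that $s_0,\dots,s_{j-1}$ have been chosen, and let $Z_j$ be the analytic set where none of them is invertible (so $Z_0=X$). Pick a point on each irreducible component of $Z_j$. These points form a closed discrete set, so there is a morphism $s_j$ that is invertible at all of them, by \ref{S1}. Then $Z_{j+1}$ contains no component of $Z_j$. By induction, $\dim Z_j\leq d-j$, so $Z_{d+1}=\varnothing$. The surjection $(s_0,\dots,s_d)$ splits by~\ref{S1}.
\end{proof}

\begin{prop}
\label{propalg}
For $S$ a Stein space of finite dimension, $\Br(\cO(S))\to\Br_{\an}(S)$ is bijective.
\end{prop}

\begin{proof}
Set $R:=\cO(S)$. On finitely generated projective $R$-modules, the functor $P\mapsto P\otimes_R\cO_S$ commutes with tensor products and duals. It is fully faithful, because it is so on free modules. By Lemma \ref{lemframes}, a vector bundle of rank $r$ is the image of an idempotent matrix over $R$, hence comes from some $P$. This module has constant rank $r$. Indeed, a nonzero idempotent of $R$ takes the value $1$ at some point of $S$. Thus every nonempty open and closed subset of $\Spec(R)$ contains the ideal of a point of $S$, at which $P$ has rank $r$.

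Consequently, a holomorphic Azumaya algebra comes from an $R$-algebra $A$ that is projective of constant rank. The map $A\otimes A^{\op}\to\End(A)$ is bijective because it becomes an isomorphism on $S$. This proves surjectivity. If the class of $A\otimes_R\cO_S$ vanishes, then $A\otimes_R\cO_S\simeq\cEnd(P\otimes_R\cO_S)$ for some $P$, so $A\simeq\End(P)$. This proves injectivity.
\end{proof}

\section{Gluing twisted bundles}
\label{secglue}

\subsection{Roots of trivial bundles}

The next lemma combines two classical facts: classes of rank zero in $K_0$ are nilpotent \cite[Chap.\,IX]{Bass}, and a stably free module of positive rank has a free multiple \cite{Lam}. We prove what we need of both.

\begin{lem}
\label{lemroot}
Let $\cM$ be a vector bundle of rank $r\geq1$ on a Stein space $X$ of dimension $\leq d$. If $\cM^{\otimes n}$ is trivial for some $n\geq1$, then $\cM^{\oplus q}$ is trivial for some $q\geq1$.
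\end{lem}

\begin{proof}
Set $x:=[\cM]-r$ in the Grothendieck ring of vector bundles on $X$. View the morphisms $s_0,\dots,s_d$ of Lemma \ref{lemframes} as two-term complexes. Their tensor product is exact, since one of the factors is contractible near any given point. Taking its Euler characteristic gives $x^{d+1}=0$. Expanding the relation $(r+x)^n=r^n$ gives $ax=x^2y$, where $a:=nr^{n-1}$ and $y\in\Z[x]$. Hence $a^dx=x^{d+1}y^d=0$.

Set $\cP:=\cM^{\oplus a^d}$ and let $p$ be its rank, so $[\cP]=p$. As exact sequences split and every bundle is a summand of a trivial one, there is $k\geq1$ with
\begin{equation}
\label{stable}
\cP\oplus\cO_X^{\oplus k}\simeq\cO_X^{\oplus p}\oplus\cO_X^{\oplus k}.
\end{equation}
By Lemma \ref{lemframes}, finitely many sections generate $\cP^\vee$. They define a surjection $\cP^{\oplus l}\to\cO_X$, which splits. We may therefore write $\cP^{\oplus kl}\simeq\cQ\oplus\cO_X^{\oplus k}$. Applying~\eqref{stable} $k$ times, we get
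\[
\cP^{\oplus(kl+k)}\simeq\cQ\oplus\cO_X^{\oplus k}\oplus\cP^{\oplus k}\simeq\cQ\oplus\cO_X^{\oplus k}\oplus\cO_X^{\oplus kp}\simeq\cP^{\oplus kl}\oplus\cO_X^{\oplus kp}.
\]
As $kp\geq k$, further applications of \eqref{stable} show that the last bundle is trivial.
\end{proof}

\subsection{Families of transition matrices}

The following lemma is the usual parallel transport argument, in holomorphic form. A prime denotes the derivative with respect to the coordinate $t$ of $\C$.

\begin{lem}
\label{lemODE}
Let $X$ be a Stein space, covered by two open sets $U$ and $V$ with intersection $W$. For any $g\in\GL_r(\cO(W\times\C))$, the vector bundles on $X$ with transition matrices $g|_{t=0}$ and $g|_{t=1}$ are isomorphic.
\end{lem}

\begin{proof}
Let $\cG$ be the bundle on $X\times\C$ with transition matrix $g$. By Theorem B, one has $H^1(X\times\C,\cEnd(\cG))=0$. The Mayer--Vietoris sequence therefore provides holomorphic matrices $a$ on $U\times\C$ and $b$ on $V\times\C$ with
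\[
g'g^{-1}=a-gbg^{-1}.
\]
Let $A$ and $B$ be the invertible matrices on $U\times\C$ and $V\times\C$ that solve $A'=aA$ and $B'=bB$ and equal the identity at $t=0$. Then
\[
(A^{-1}gB)'=A^{-1}(-ag+g'+gb)B=0.
\]
Hence $A^{-1}gB$ is independent of $t$, and $g|_{t=1}=A|_{t=1}\cdot g|_{t=0}\cdot B|_{t=1}^{-1}$, as required.

The facts on linear differential equations that we just used hold with parameters in any complex space $Y$, reduced or not. Locally, $Y$ is defined in a polydisc $\Delta$ by functions $h_1,\dots,h_e$, and $\cO(Y\times\C)=\cO(\Delta\times\C)/(h_1,\dots,h_e)$ by Theorem B. Lifting the equation to $\Delta\times\C$ and solving it there gives an invertible solution. If $f\in\cO(\Delta\times\C)$ satisfies $f'\in(h_1,\dots,h_e)$, integration in $t$ shows that $f-f|_{t=0}$ lies in the same ideal. So a function on $Y\times\C$ with zero derivative is independent of $t$. Applied to $A_1^{-1}A_2$ for two solutions $A_1$ and $A_2$, this gives uniqueness, and the local solutions glue.
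\end{proof}

\subsection{Unions of two open sets}

Let $S$ be a finite-dimensional Stein space, and let $c$ be a $\mu_n$-valued cocycle as in \S\ref{parBrauer}.

\begin{prop}
\label{propglue}
Let $U$ and $V$ be Stein open subsets of $S$ whose union is Stein. If both carry a good $c$-twisted bundle, then so does $U\cup V$.
\end{prop}

\begin{proof}
Let $\cE$ and $\cF$ be good on $U$ and $V$, of ranks $e$ and $f$. On the Stein space $W:=U\cap V$, the ordinary bundles $\cF\otimes\cF^\vee$ and $\cE\otimes\cF^\vee$ have trivial $n$th tensor powers. By Lemma \ref{lemroot}, there is $q\geq1$ such that the sum of $q$ copies of either is trivial. Hence, over $W$,
\[
\cE^{\oplus qf^2}\simeq\cE\otimes(\cF\otimes\cF^\vee)^{\oplus q}\simeq\cF\otimes(\cE\otimes\cF^\vee)^{\oplus q}\simeq\cF^{\oplus qef}.
\]
We may thus assume that $e=f$ and that there is an isomorphism $\psi:\cF|_W\to\cE|_W$.

Trivialize $\cE^{\otimes n}$ on $U$ and $\cF^{\otimes n}$ on $V$. Then $\psi^{\otimes n}$ becomes a matrix $h\in\GL_\rho(\cO(W))$, where $\rho:=e^n$. Set $m:=n\rho$ and
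\[
u:=\diag(h^{-1},I_\rho,\dots,I_\rho)\in\GL_m(\cO(W)).
\]
Glue $\cE\otimes\cO_U^{\oplus m}$ and $\cF\otimes\cO_V^{\oplus m}$ by means of $\psi\otimes u$. We claim that the resulting twisted bundle $\cG$ is good. The bundle $\cG^{\otimes n}$ is trivial on $U$ and on $V$, with transition matrix
\[
h\otimes u^{\otimes n}=H\,u_1\cdots u_n.
\]
Here $H:=h\otimes I_m^{\otimes n}$, and $u_k$ acts on $\C^\rho\otimes(\C^m)^{\otimes n}$ by $u$ on the $k$th factor $\C^m$ and by the identity on the other factors.

Order the basis so that $H$ is block diagonal, with $m^n$ blocks equal to $h$. Divide these blocks into $n$ groups of $m^n/n=\rho m^{n-1}$ blocks each. Up to a permutation of the basis, $u_k$ is a direct sum of $\rho m^{n-1}$ copies of $u$, that is, of $\rho m^{n-1}$ copies of $h^{-1}$ and an identity matrix. So there is a constant permutation matrix $C_k$ such that $C_ku_kC_k^{-1}$ is block diagonal, with blocks $h^{-1}$ in the $k$th group and $I_\rho$ elsewhere. It follows that
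\[
H\prod_{k=1}^nC_ku_kC_k^{-1}=I.
\]
Choose complex matrices $L_k$ with $\exp(L_k)=C_k$, and set
\[
g:=H\prod_{k=1}^n\exp(tL_k)\,u_k\exp(-tL_k).
\]
Then $g|_{t=0}=h\otimes u^{\otimes n}$ and $g|_{t=1}=I$. By Lemma \ref{lemODE}, the bundle $\cG^{\otimes n}$ is trivial.
\end{proof}

\section{A local-to-global principle}

\subsection{Maps to affine space}

We will cut $S$ using a map of the following kind.

\begin{lem}
\label{lemmap}
Let $S$ be a Stein space of dimension $\leq d$. There is a holomorphic map $\varphi:S\to\C^{2d+1}$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item connected subsets of $S$ on which $\varphi$ is bounded are relatively compact;
\item the restriction of $\varphi$ to any compact set has finite fibers.
\end{enumerate}
\end{lem}

This is a weak form of the theorem of Narasimhan \cite{Narasimhan} and Bishop \cite{Bishop} that $\varphi$ can be chosen proper and injective. It has a short direct proof, in which the use of high powers is borrowed from \cite{Bishop}.

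\begin{proof}
By \ref{S1}, we may assume that $S$ is reduced. Let $K$ and $L$ be disjoint compact sets, with $K$ being $\cO(S)$-convex. We first construct holomorphic maps $F_p:S\to\C^{2d+1}$ such that $|F_p|$ tends to $0$ uniformly on $K$ and to $\infty$ uniformly on~$L$.

By compactness, there are $g_1,\dots,g_m\in\cO(S)$ such that $\max_i|g_i|$ is $<1$ on $K$ and $>1$ on $L$. Let $J$ be a set of $2d+2$ indices. The map
\[
(x,\tau)\mapsto(\tau-\log|g_i(x)|)_{i\in J}\in\R^J
\]
is defined on an open subset of $S\times\R$. Its image has measure zero, since it is smooth on each of countably many manifolds of real dimension $\leq2d+1$ covering its domain. Choose $\lambda\in\R^m$ close to $0$, whose projection to each $\R^J$ avoids this image, and replace $g_i$ with $e^{\lambda_i}g_i$. Now, at each $x\in L$, the set $J_x$ of indices for which $|g_i(x)|$ is maximal has at most $2d+1$ elements.

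Set $v_i:=(1,i,\dots,i^{2d})$ for $1\leq i\leq m$, and $F_p:=\sum_ig_i^p\,v_i$. Clearly $F_p\to0$ uniformly on $K$. Fix $x\in L$ and set $\gamma:=\max_{i\in J_x}|g_i|$. There is $\theta\in(0,1)$ such that, near $x$, one has $\gamma\geq1/\theta$ and $|g_i|\leq\theta\gamma$ for $i\notin J_x$. The Vandermonde vectors $(v_i)_{i\in J_x}$ are linearly independent. So there are $\varepsilon,C>0$ such that, on this neighborhood of~$x$,
\[
|F_p|\geq(\varepsilon-C\theta^p)\gamma^p\quad\text{for all }p.
\]
Thus $|F_p|\to\infty$ uniformly near $x$, and hence uniformly on $L$.

Let $(K_j)_{j\geq1}$ be an exhaustion as in \ref{S3}. Applying the above to $K_j$ and $\partial K_{j+1}$, choose inductively holomorphic maps $f_j:S\to\C^{2d+1}$ with $|f_j|<2^{-j}$ on $K_j$ and $|f_1+\dots+f_j|>j+1$ on $\partial K_{j+1}$. By \ref{S4}, the map $\varphi:=\sum_jf_j$ is holomorphic, and $|\varphi|>j$ on $\partial K_{j+1}$.

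For $j\gg0$, a nonempty connected set on which $\varphi$ is bounded meets $K_{j+1}$ but not its boundary, so it lies in $K_{j+1}$. This proves (i). For $j>|z|$, the fiber $\varphi^{-1}(z)$ avoids $\partial K_{j+1}$. Its intersection with $K_{j+1}$ is then a compact analytic set, which is finite by~\ref{S3}. This proves (ii).
\end{proof}

\subsection{Cutting along hyperplanes}

\begin{thm}
\label{thlocal+}
Let $\cU$ be an open cover of a finite-dimensional Stein space $S$. Let $\kS$ be a set of Stein open subsets of $S$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every $\cU$-small Stein open subset belongs to $\kS$;
\item if $U,V\in\kS$ and $U\cup V$ is Stein, then $U\cup V\in\kS$.
\end{enumerate}
Then $S\in\kS$.
\end{thm}

\begin{proof}
We begin with the following observation.
\begin{itemize}
\item[$(*)$] \textit{Let $X\notin\kS$ be a Stein open subset and let $f:X\to\C^N$ be holomorphic. There is a Stein open subset $X'\subset X$ with $X'\notin\kS$, each of whose connected components is mapped by $f$ into a cube of side $1$.}
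\end{itemize}
Indeed, let $\xi$ be one of the $2N$ real coordinates of $f$. The open sets $\{\xi\notin\Z\}$ and $\{\xi\notin\frac12+\Z\}$ cover $X$, and are Stein by \ref{S2}. By (b), one of them is not in $\kS$. On each of its components, $\xi$ stays in an interval of length $1$. Replace $X$ with this open set and go on to the next coordinate. After $2N$ steps, we obtain $X'$.

Assume that $S\notin\kS$, and let $\varphi:S\to\C^N$ be as in Lemma \ref{lemmap}. By $(*)$ and Lemma~\ref{lemmap}\,(i), there is a Stein open subset $X\notin\kS$ whose connected components are relatively compact in $S$.

Let $\Omega$ be one of these components. For $z\in\C^N$, the set $\varphi^{-1}(z)\cap\overline\Omega$ is finite, so it has a $\cU$-small open neighborhood $V_z$. The open set $B_z:=\C^N\setminus\varphi(\overline\Omega\setminus V_z)$ contains $z$, and $\varphi^{-1}(B_z)\cap\overline\Omega\subset V_z$. Apply Lebesgue's lemma to the cover $(B_z)$ of the compact set~$\varphi(\overline\Omega)$. We get $\varepsilon_\Omega>0$ such that any subset of $\Omega$ that $\varphi$ maps into a cube of side~$\varepsilon_\Omega$ lies in some $V_z$. If this subset is connected, it lies in a member of $\cU$.

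Let $f:X\to\C^N$ be equal to $\varphi/\varepsilon_\Omega$ on each component $\Omega$. As complex spaces are locally connected, components are open and $f$ is holomorphic. Apply $(*)$ again, this time to $f$. Every component of the resulting Stein open set $X'\notin\kS$ lies in a member of $\cU$. This contradicts (a).
\end{proof}

\section{The computation of Brauer groups}

\subsection{Stein algebras}

\begin{thm}
\label{thtwisted+}
Let $c$ be a $\mu_n$-valued $2$-cocycle on an open cover $\cU$ of a finite-dimensional Stein space $S$. Then $S$ carries a good $c$-twisted bundle.
\end{thm}

\begin{proof}
Apply Theorem \ref{thlocal+} to the set of Stein open subsets that carry a good $c$-twisted bundle. Its two hypotheses are Lemma \ref{lemsmall} and Proposition \ref{propglue}.
\end{proof}

\begin{thm}
\label{thmain+}
If $S$ is a Stein space of finite dimension, each of the natural maps
\[
\Br(\cO(S))\to\Br_{\an}(S)\to\Br_{\topo}(S)\to H^3(S,\Z)_{\tors}
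\]
is bijective.
\end{thm}

\begin{proof}
The first map is bijective by Proposition \ref{propalg}. Let $\alpha\in H^2(S,\cO_S^\times)$ be killed by some $n\geq1$. By the Kummer sequence $1\to\mu_n\to\cO_S^\times\to\cO_S^\times\to1$, it is represented by a $\mu_n$-valued cocycle $c$. Theorem \ref{thtwisted+} provides a $c$-twisted bundle $\cE$ on $S$, and $\delta(\cEnd(\cE))=\alpha$. Both maps in \eqref{delta} are therefore bijective. In other words, the composition
\[
\Br_{\an}(S)\to\Br_{\topo}(S)\to H^3(S,\Z)_{\tors}
\]
is bijective. Its second arrow is injective by \eqref{deltatop}, so both arrows are bijective.
\end{proof}

\begin{rems}
(i) The isomorphism $H^2_{\et}(\Spec(\cO(S)),\Z/n)\simeq H^2(S,\Z/n)$ of \cite[Theorem~1.4]{BH} now follows as in that article. By the Kummer sequences, each side is an extension of the $n$-torsion of $H^2$ with invertible coefficients by the Picard group modulo $n$. The Picard groups agree by the proof of Proposition \ref{propalg}. The $n$-torsion groups agree by Theorem \ref{thmain+} and by Gabber's theorem \cite[Chap.\,II, Theorem 1]{Gabber} that $\Br(R)=H^2_{\et}(\Spec(R),\mathbb{G}_m)_{\tors}$ for any commutative ring $R$.

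(ii) The Azumaya algebras constructed here have large degree. Our argument does not give the finer results on the index in \cite[\S6]{BH}.
\end{rems}

\subsection{Finite-dimensional CW complexes}

This paragraph is not used in the proof of Theorem \ref{thmain+}. It relies on two facts from general topology. An open subset $X$ of a CW complex of dimension $d$ is paracompact, of covering dimension $\leq d$ (see \cite[Chap.\,1]{FP}). Consequently, for any open cover $\cU$ of $X$, one can cover $X$ by $d+1$ open sets that are $\cU$-small (see \cite{Ostrand}).

\begin{thm}
\label{thCW+}
If $T$ is a CW complex of finite dimension $d$, the map $\Br_{\topo}(T)\to H^3(T,\Z)_{\tors}$ is bijective.
\end{thm}

\begin{proof}
We check that Section \ref{secglue} applies to continuous bundles on arbitrary open subsets $X\subset T$. Short exact sequences of bundles on $X$ split, by paracompactness. Given a bundle on $X$, the facts above yield $d+1$ open sets covering $X$ on each of which it is trivial. Multiplying the trivializations by a subordinate partition of unity gives the morphisms $s_j$ of Lemma \ref{lemframes}. The proof of Lemma \ref{lemroot} uses nothing else. The analogue of Lemma \ref{lemODE} is the homotopy invariance of vector bundles on paracompact spaces. The proof of Proposition \ref{propglue} therefore applies to any two open subsets of $T$.

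Represent a class in $H^2(T,\cC_T^\times)$ killed by $n$ by a $\mu_n$-valued cocycle $c$ on an open cover $\cU$. Cover $T$ by $d+1$ open sets that are $\cU$-small. Lemma \ref{lemsmall} and $d$ applications of Proposition \ref{propglue} yield a $c$-twisted bundle on $T$, whose endomorphism algebra represents the given class. Both maps in \eqref{deltatop} are thus bijective.
\end{proof}

\end{document}
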